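\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\sr}{\mathbb{S}^2\times\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bonnet Duality in $\hr$ and $\E$]{Bonnet Duality for Constant Mean Curvature Surfaces in $\hr$ and $\E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

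\begin{document}

\begin{abstract}
We extend Bonnet's theorem on parallel surfaces from space forms to the homogeneous spaces $\E$. The centres of the rotational $H$-spheres tangent to an $H$-surface form a second, possibly branched, $H$-surface with the same conformal structure and the same Abresch--Rosenberg differential. In $\hr$ the construction makes sense for every $H>0$, away from one slope. In $\hr$ and $\sr$ the surface halfway between the two has constant Gaussian curvature $4H^2+\kappa$. Every locally strictly convex surface of constant curvature greater than $\kappa$ arises in this way. We give applications to closed surfaces and to entire graphs.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature $H$, or $H$-surfaces, in $\hr$ and in the other homogeneous spaces $\E$ carry a holomorphic quadratic differential $Q$. It was found by U. Abresch and H. Rosenberg \cite{AR1}, \cite{AR2}, who used it to show that $H$-spheres are rotational. For $H>0$ such spheres exist when $4H^2+\kappa>0$.

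For smaller $H$ their place is taken by entire graphs. Those with $H=1/2$ in $\hr$ are described in terms of $Q$ by the work of I. Fern\'andez and P. Mira \cite{FM2} and of L. Hauswirth, H. Rosenberg and J. Spruck \cite{HRS}. For $0<H<1/2$, A. Folha and H. Rosenberg \cite{FR}, following \cite{CR}, constructed entire graphs that no one-parameter group of isometries preserves.

There is a second theory in $\hr$ and $\sr$, that of surfaces of constant Gaussian curvature. J. A. Aledo, J. M. Espinar and J. A. G\'alvez \cite{AEG1} found a holomorphic differential on these surfaces too, and deduced a Liebmann theorem.

In $\R^3$ the two theories are joined by a theorem of O. Bonnet \cite{B}. At distance $1/(2H)$ from an $H$-surface there is a surface of constant curvature $4H^2$, and at distance $1/H$ there is another $H$-surface. The theorem has versions in the other space forms \cite{HTZ}, \cite{BCHP}, one of which is Lawson's polar of a minimal surface in $\mathbb S^3$ \cite{L}. As far as we know, no version was available in $\E$, where $H$-spheres are not geodesic spheres. The main transformation of $H$-surfaces there is the sister correspondence of B. Daniel \cite{D}. It applies to simply connected surfaces and in general changes the ambient space.

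We prove here that Bonnet's theorem holds in $\E$. One follows the normal geodesic for a time that depends on the vertical component $\nu$ of the normal, and then makes a vertical translation that also depends on $\nu$. In $\hr$ the rule is as follows. Put $s=\sqrt{1-\nu^2}$. Move each point a horizontal distance $d$ in the direction of the normal, and raise it by $\eta(\nu)$, where
\begin{equation}\label{explicit}
d=\log\left|\frac{2H+s}{2H-s}\right|,\qquad \eta'(\nu)=\frac{4H}{4H^2-s^2}.
\end{equation}

The result is again an $H$-surface, with the same differential $Q$, branched at the zeros of $Q$ (Theorem \ref{main}). When $H$-spheres exist, it is the locus of the centres of the tangent $H$-spheres. The construction is an involution, commutes with isometries and involves no integration on the surface. So closed surfaces have closed duals, and periodic surfaces have periodic duals.

In the product spaces, half the displacement gives a surface of constant Gaussian curvature $4H^2+\kappa$, and this step can be reversed (Theorem \ref{middle}). Thus the convex surfaces of \cite{AEG1} are transforms of the surfaces of \cite{AR1}, and the two holomorphic differentials agree up to a constant factor.

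We draw two global consequences. A closed $H$-surface of genus $g$ and its dual differ in area by exactly $g-1$ times the area of the $H$-sphere, which yields a pinching theorem for $Q$ (Theorem \ref{closed}). Every non-invariant entire graph with $H=1/2$ comes from a locally strictly convex flat surface. For $0<H<1/2$ the same holds, with curvature $4H^2-1$, for graphs of slope less than $2H/\sqrt{1-4H^2}$ (Theorem \ref{entire}).

The construction has limits when $4H^2+\kappa\le0$. It is then undefined at one slope, as \eqref{explicit} shows, and if $\tau\neq0$ we treat only the part of the surface that is less steep. We do not classify the entire graphs with $0<H<1/2$.

Some ingredients have appeared before. In product spaces, the height of the dual surface is the auxiliary function of the height estimates in \cite{AEG2}. Jacobi fields along normal geodesics were used in \cite{DM} to classify the isoparametric surfaces of $\E$. Integral formulas of the kind in Section \ref{conformal} are used in \cite{TU1} and \cite{EM}. A different correspondence for graphs of constant curvature, between Riemannian and Lorentzian products, is given in \cite{GJM}.

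\section{Preliminaries}\label{prelim}

We collect the facts that we use and define the transformation.

The oriented space $\E$ fibres over the simply connected surface of curvature $\kappa$. Put $m=\kappa-4\tau^2\ne0$. The fibres are the orbits of a unit Killing field $\xi$, with flow $\varphi_t$, and every isometry takes $\xi$ to $\pm\xi$. By \cite{D},
\[
\overline\nabla_X\xi=\tau\,X\times\xi,
\]
and a plane with unit normal $e$ has sectional curvature $\tau^2+m\ip{e}{\xi}^2$.

Throughout we fix $H\ge0$ such that $\mu:=H+i\tau\neq0$. To a unit vector $v$ we attach the numbers
\begin{equation}\label{numbers}
\nu=\ip{v}{\xi},\quad s=\sqrt{1-\nu^2},\quad k=\frac{ms^2}{4},\quad W=\tau^2+k,\quad D=H^2+W=|\mu|^2+k.
\end{equation}
We regard them as functions of $\nu$, and a prime denotes $d/d\nu$. Note that
\[
D=(H^2+\kappa/4)\,s^2+|\mu|^2\nu^2 .
\]
When $s>0$, the \emph{frame of} $v$ is $E_1=(\xi-\nu v)/s$, $E_2=v\times E_1$. We identify the vector $aE_1+bE_2$ with the complex number $a+ib$.

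Let $\psi:\Sigma\to\E$ be an immersion of a connected surface, with unit normal $N$, induced metric $I$, shape operator $S=-\overline\nabla N$ and mean curvature $H_\psi=\frac12\operatorname{tr}S$. We evaluate \eqref{numbers} at $v=N$, and put $T=\xi-\nu N$ and $JX=N\times X$. The compatibility equations of \cite{D} give, for the Gaussian curvature $K$ and for $\nu$ and $T$,
\begin{equation}\label{daniel}
K=\det S+\tau^2+m\nu^2,\quad \nabla\nu=-ST-\tau JT,\quad \dv T=2H_\psi\nu,\quad \dv JT=2\tau\nu.
\end{equation}
In the frame of $N$ we have $SX=H_\psi X+\sigma\overline X$ for some complex number $\sigma$.

We call $\psi$ an \emph{$H$-surface} if $H_\psi\equiv H$. In that case the set $\{s>0\}$ is dense, because \eqref{daniel} and $\mu\ne0$ prevent $T$ from vanishing on an open set. Identities between continuous quantities need only be checked on this set. Since $\xi$ is a Killing field, we also have
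\begin{equation}\label{jacobi}
\Delta\nu+q\nu=0,\qquad q=|S|^2+\operatorname{Ric}(N)=2|\mu|^2+2|\sigma|^2+4k.
\end{equation}

\begin{theorem}[\cite{AR1}, \cite{AR2}; see \cite{FM1} for this normalization]
On an $H$-surface, the $(2,0)$-part $Q$ of $\,2\mu\ip{SX}{X}-m\ip{\xi}{X}^2$ is holomorphic.
\end{theorem}

In the frame of $N$ we can write
\begin{equation}\label{chi}
Q(X,X)=(\mu\bar\sigma-k)X^2=-D\chi X^2,\qquad\text{where}\quad \chi:=\frac{k-\mu\bar\sigma}{D}
\end{equation}
is defined when $D\neq0$. We put $|Q|=|\mu\bar\sigma-k|$. The function $|\chi|^2=|Q|^2/D^2$ is smooth also where $s=0$.

\begin{definition}[Admissible vectors]
A unit vector is \emph{admissible} if $D>0$, or if $D<0$ and $\tau=0$. We write $\U$ for the open set of admissible vectors. A surface is \emph{admissible} if its normal takes values in $\U$.
\end{definition}

If $4H^2+\kappa>0$, every surface is admissible. If $4H^2+\kappa=0$, every surface transverse to $\xi$ is. In $\hr$ the only condition is $\nu^2\neq1-4H^2$.

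Put $\rho_0=\infty$ where $D>0$, and $\rho_0=0$ where $D<0$. Then $\rho^2+W$ does not vanish for $\rho$ between $H$ and $\rho_0$, so
\[
\ell=\int_H^{\rho_0}\frac{d\rho}{\rho^2+W},\qquad \lambda=\int_H^{\rho_0}\frac{d\rho}{(\rho^2+W)^2}
\]
are smooth even functions of $\nu$. Fix an odd function $t(\nu)$ with $t'=-m\lambda/2$. It is unique when $4H^2+\kappa>0$. We have
\begin{equation}\label{lt}
\ell'+\nu t'=0,\qquad \ell-2W\lambda=\frac HD.
\end{equation}
The first identity follows from $W'=-m\nu/2$. The second follows by integrating
\[
\frac{d}{d\rho}\,\frac{\rho}{\rho^2+W}=\frac{2W}{(\rho^2+W)^2}-\frac1{\rho^2+W}
\]
from $H$ to $\rho_0$.

\begin{definition}[Displacement]
Let $\gamma_v$ be the geodesic with initial velocity $v\in\U$. For $\theta\in\R$ we define
\[
\Phi_\theta(v)=d\varphi_{\theta t(\nu)}\big(\dot\gamma_v(\theta\ell(\nu))\big),\qquad \beta(v)=-\Phi_1(v).
\]
\end{definition}

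The geodesic flow commutes with $d\varphi_t$, and both preserve $\nu$. So $\Phi_\theta$ is a smooth flow on $\U$ that preserves $\nu$. Since $\ell$ is even and $t$ is odd, $\Phi_\theta$ commutes with all isometries and $\Phi_\theta(-v)=-\Phi_{-\theta}(v)$. Hence
\begin{equation}\label{invol}
\beta\circ\beta=\mathrm{id}.
\end{equation}

\begin{definition}[Dual and middle surfaces]
Let $\psi$ be an admissible surface. Put $N^*=\beta(N)$ and $N^0=\Phi_{1/2}(N)$. The \emph{dual surface} $\psi^*$ and the \emph{middle surface} $\psi^0$ are the maps $\Sigma\to\E$ given by the base points of $N^*$ and $N^0$.
\end{definition}

The paper continues as follows. Section \ref{example} computes the duals of some invariant surfaces of $\hr$. In Section \ref{displacement} we find the differential of the displacement, on which the rest depends. Section \ref{conformal} shows that the dual of an $H$-surface is a conformal map, and relates its conformal factor to the curvature. The theorems are proved in Section \ref{mainsec}.

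\section{An Example}\label{example}

Take $\kappa=-1$, $\tau=0$, so that $W=-s^2/4$. The geodesic $\gamma_v$ has horizontal speed $s$ and vertical speed $\nu$. Thus $\beta$ moves the base point horizontally by $d=s\ell$ and vertically by $\eta=\nu\ell+t$. By \eqref{lt},
\[
\eta'=\ell+s^2t'=\ell-2W\lambda=H/D.
\]
Evaluating $s\ell$ we obtain \eqref{explicit}.

Let $0<H\le1/2$. Consider the entire graphs $u=u(r)$ with
\[
s=\frac{u_r}{\sqrt{1+u_r^2}}=2H\tanh\frac rj,\qquad j=1,2.
\]
Here $r$ is the distance to a geodesic if $j=1$, and to a point if $j=2$. Both have mean curvature $H$ for the upward normal, whose horizontal part is $-s\,\partial_r$. We have $D=H^2/\cosh^2(r/j)$, $s_r=2D/(jH)$ and $u_r=s/\nu$. Therefore
\[
d=\frac{2r}{j},\qquad \frac{d\eta}{dr}=-\frac HD\,\frac{s\,s_r}{\nu}=-\frac2j\,u_r .
\]

For $j=2$ every point is sent to the axis, and $u+\eta$ is constant. So the dual of the rotational graph is a single point. For $j=1$ every point is sent across the geodesic, to height $-u$ plus a constant. The dual is the same graph upside down, and the middle surface collapses to a geodesic.

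Finally let $H<1/2$, and consider the vertical cylinder over a curve of curvature $2H$. Such cylinders are the asymptotic models of the Scherk graphs in \cite{FR}. The curve lies at distance $\operatorname{artanh}(2H)$ from a geodesic. Here $D<0$ and $d=2\operatorname{artanh}(2H)$. So the dual is the cylinder over the other curve of curvature $2H$ with the same ideal endpoints.

\section{Displacement of a Surface}\label{displacement}

Let $v\in\U$ have $s>0$. A tangent vector to $\U$ at $v$ is a pair $(X,P)$, where $X$ is the velocity of the base point and $P\perp v$ is the covariant derivative of the unit vector. We call it a \emph{contact vector} if $X\perp v$. For instance, the derivative of the normal of a surface consists of the contact vectors $(X,-SX)$.

In the frame of $v$ write $X=a+ib$ and $P=P_1+iP_2$, and put
\[
n=P_1-\tau b,\qquad p=P_2-\tau a .
\]
We call $(a,b,n,p)$ the \emph{coordinates} of the contact vector. The derivative of $\nu$ along it is
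\begin{equation}\label{dnu}
d\nu=\ip{P}{\xi}+\tau\ip{v}{X\times\xi}=sn.
\end{equation}

\begin{lemma}\label{flow}
Let $(a,b,n,p)$ be a contact vector, and let $\mathbf a(r)$, $\mathbf b(r)$ solve
\begin{equation}\label{ode}
\dot{\mathbf a}=n+2\tau\mathbf b,\qquad \ddot{\mathbf b}=-4W\mathbf b-2\tau n,\qquad \mathbf a(0)=a,\quad\mathbf b(0)=b,\quad\dot{\mathbf b}(0)=p.
\end{equation}
Its image under $d\Phi_\theta$ is the contact vector with coordinates
\[
\Big(\mathbf a(\theta\ell)-2\theta k\lambda n,\ \ \mathbf b(\theta\ell),\ \ n,\ \ \dot{\mathbf b}(\theta\ell)\Big).
\]
\end{lemma}

\begin{proof}
Along $\gamma=\gamma_v$ we use the frame of $\dot\gamma$. We have $\xi=sE_1+\nu\dot\gamma$ with $s$ and $\nu$ constant, and $\overline\nabla_{\dot\gamma}\xi=\tau sE_2$. So $\overline\nabla_{\dot\gamma}E_1=\tau E_2$ and $\overline\nabla_{\dot\gamma}E_2=-\tau E_1$. Thus a normal field $V=\mathbf a+i\mathbf b$ has covariant derivative $\dot V+i\tau V$.

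The formula for the sectional curvature gives
\[
\ip{R(V,\dot\gamma)\dot\gamma}{V}=\tau^2|V|^2+m\ip{\dot\gamma\times V}{\xi}^2=\tau^2|V|^2+4k\mathbf b^2 .
\]
Hence the Jacobi equation is $\ddot V+2i\tau\dot V+4ik\mathbf b=0$, that is,
\[
\ddot{\mathbf a}=2\tau\dot{\mathbf b},\qquad \ddot{\mathbf b}=-2\tau\dot{\mathbf a}-4k\mathbf b .
\]
Take the Jacobi field with initial value $X$ and initial covariant derivative $P$. Then $\dot{\mathbf a}-2\tau\mathbf b$ is constant and equal to $n$, and $\dot{\mathbf b}(0)=p$. So this field is the solution of \eqref{ode}.

Vertical translations preserve frames, so we may suppress $d\varphi_{\theta t}$. By the chain rule, the image of $(X,P)$ is
\[
\big(V,\ \dot V+i\tau V\big)\big|_{r=\theta\ell}\;+\;\theta\ell'd\nu\,(\dot\gamma,\,0)\;+\;\theta t'd\nu\,(sE_1+\nu\dot\gamma,\ \tau sE_2).
\]
The components along $\dot\gamma$ cancel by \eqref{lt}. By \eqref{dnu}, $st'd\nu=-2k\lambda n$. So the image is the contact vector $(\widetilde X,\widetilde P)$ with
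\[
\widetilde X=V(\theta\ell)-2\theta k\lambda n,\qquad \widetilde P=\dot V(\theta\ell)+i\tau\widetilde X .
\]
Its coordinates are the stated ones.
\end{proof}

At $\beta(v)$ we identify vectors with complex numbers by means of the frame $(E_1,E_2)$ of $\beta(v)$ if $D>0$, and by means of $(E_1,-E_2)$ if $D<0$. In the second case $\tau=0$, so the orientation plays no role in \eqref{daniel}--\eqref{chi}.

\begin{lemma}\label{key}
The differential of $\beta$ takes a contact vector $(X,P)$ to a contact vector $(X^*,P^*)$, and
\begin{align}
D\,X^*&=\mu\,\overline{(P+HX)}+kX,\label{star}\\
D\,X&=\mu\,\overline{(P^*+HX^*)}+kX^*.\label{starback}
\end{align}
\end{lemma}

\begin{proof}
We parametrize the interval $0<r\le\ell$ by $r=\int_\rho^{\rho_0}(x^2+W)^{-1}dx$. Then $\frac{d}{dr}=-(\rho^2+W)\frac d{d\rho}$, and $r=\ell$ corresponds to $\rho=H$. The functions
\[
c_0=\frac{\rho^2-W}{\rho^2+W},\quad c_1=\frac{\rho}{\rho^2+W},\quad c_2=\frac1{2(\rho^2+W)},\quad c_3=\frac12\int_\rho^{\rho_0}\frac{dx}{(x^2+W)^2}
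\]
satisfy $\dot c_3=c_2$, $\dot c_2=c_1$, $\dot c_1=c_0$ and $c_0=1-4Wc_2$.

\emph{Case 1: $D>0$.} At $r=0$ we have $c_0=1$ and $c_1=c_2=c_3=0$. The solution of \eqref{ode} is
\[
\mathbf b=bc_0+pc_1-2\tau nc_2,\qquad \mathbf a=a+nr+2\tau(bc_1+pc_2-2\tau nc_3).
\]
Let $\tilde a,\tilde b$ be the first two coordinates of $d\Phi_1(X,P)$. By Lemma \ref{flow} and \eqref{lt}, the coefficient of $n$ in $\tilde a$ is $\ell-2\tau^2\lambda-2k\lambda=H/D$. Therefore
\begin{align*}
D\tilde a&=Da+Hn+\tau p+2\tau Hb=(H^2+k)a+H\tau b+HP_1+\tau P_2,\\
D\tilde b&=(H^2-W)b+Hp-\tau n=(H^2-k)b-H\tau a+HP_2-\tau P_1 .
\end{align*}
In other words $D(\tilde a+i\tilde b)=\bar\mu(P+HX)+k\overline X$. Reversing a unit vector keeps $E_1$ and reverses $E_2$. So $X^*=\tilde a-i\tilde b$, which gives \eqref{star}.

\emph{Case 2: $D<0$ and $\tau=0$.} At $r=0$ we now have $c_0=-1$ and $c_1=0$. So $\mathbf b=-(bc_0+pc_1)$ and $\mathbf a=a+nr$. The formula for $\tilde a$ is unchanged, and that for $\tilde b$ changes sign. By our convention $X^*=\tilde a+i\tilde b$, and \eqref{star} holds again.

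The numbers $D$ and $k$ are the same at $v$ and at $\beta(v)$. By \eqref{invol}, we get \eqref{starback} by applying \eqref{star} at $\beta(v)$. In Case 2 this reverses the frames at both ends. That conjugates the equation, whose coefficients are real, so it has no effect.
\end{proof}

We also need the half steps in the product spaces.

\begin{lemma}\label{half}
Let $\tau=0$ and $D>0$. The image of the contact vector $(a_0,b_0,n,p_0)$ under $d\Phi_{\pm1/2}$ is $(a_\pm,b_\pm,n,p_\pm)$, where
\[
a_\pm=a_0\pm\frac{H}{2D}\,n,\qquad b_\pm=\frac{2Hb_0\pm p_0}{2\sqrt D},\qquad p_\pm=\frac{Hp_0\mp2Wb_0}{\sqrt D}.
\]
\end{lemma}

\begin{proof}
Here $W=k$, so the formula for $a_\pm$ follows from Lemma \ref{flow} and \eqref{lt}. The functions $c_0$ and $c_1$ extend to the even and odd fundamental solutions of $\ddot y=-4Wy$. They satisfy the duplication formulas
\[
2c_0(\ell/2)^2-1=c_0(\ell)=\frac{H^2-W}{D},\qquad 2c_0(\ell/2)\,c_1(\ell/2)=c_1(\ell)=\frac HD .
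\]
As $c_1>0$ on $(0,\ell]$, we get $c_0(\ell/2)=H/\sqrt D$ and $c_1(\ell/2)=1/(2\sqrt D)$. Now use $\mathbf b=b_0c_0+p_0c_1$ and $\dot{\mathbf b}=-4Wb_0c_1+p_0c_0$.
\end{proof}

\section{Conformal type}\label{conformal}

The dual of an $H$-surface has the same conformal structure, and this property characterizes $H$-surfaces.

\begin{proposition}\label{conf}
Let $\psi$ be an admissible surface. At a point where $s>0$, the differential of $\psi^*$ takes values in the plane orthogonal to $N^*$. It is complex linear if and only if $H_\psi=H$ at that point, and then it is $X\mapsto\chi X$.
\end{proposition}

\begin{proof}
Put $P=-H_\psi X-\sigma\overline X$ in \eqref{star}. We obtain
\[
DX^*=(k-\mu\bar\sigma)X+\mu(H-H_\psi)\overline X.\qedhere
\]
\end{proof}

In $\R^3$ one has $K=H^2(1-|\chi|^2)$. The next proposition is the substitute for this formula in $\E$.

\begin{proposition}\label{ident}
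On an $H$-surface with $D>0$, put
\[
G=\frac{D^2(1-|\chi|^2)}{|\mu|^2},\qquad Y=\frac{HT+\tau JT}{|\mu|^2},\qquad Z=\nabla\nu+2DY.
\]
Then, for every smooth function $f(\nu)$,
\begin{equation}\label{divs}
K=G+\frac m2\dv(\nu Y),\qquad \dv(fZ)=-(s^2f)'\,G,
\end{equation}
and
\begin{equation}\label{logD}
2K-\Delta\log D=\Big(2+\big(s^2D'/D\big)'\Big)G.
\end{equation}
Away from the zeros of $Q$, the left side of \eqref{logD} equals $\Delta\log|\chi|$.
\end{proposition}

\begin{proof}
By \eqref{daniel}, $\dv Y=2\nu$. In the frame of $N$ we have $Y=s/\bar\mu$ and $\nabla\nu=-s(\mu+\sigma)$. Since $\bar\mu\sigma=k-D\bar\chi$, this gives $\nabla\nu=-D(1-\bar\chi)Y$. Hence
\[
\ip{\nabla\nu}{Y}=-\frac{s^2D(1-\re\chi)}{|\mu|^2},\qquad \ip{\nabla\nu}{Z}=-s^2G .
\]
Expanding $|\mu|^2|\sigma|^2=|k-D\chi|^2$ and using $|\mu|^4-k^2=D^2-2kD$, we find
\[
|\mu|^2-|\sigma|^2=G+\frac m2\ip{\nabla\nu}{Y}.
\]
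As $K=|\mu|^2-|\sigma|^2+m\nu^2$, the first formula in \eqref{divs} follows. By \eqref{jacobi} we also get $q=4D-2G-m\ip{\nabla\nu}{Y}$. Since $2D'=-m\nu$,
\[
\dv Z=-q\nu-m\nu\ip{\nabla\nu}{Y}+4D\nu=2\nu G .
\]
This proves the second formula in \eqref{divs}.

Now $\nabla\log D=(D'/D)Z+m\nu Y$. Taking the divergence gives \eqref{logD}. Finally, $\Delta\log|Q|=2K$ because $Q$ is holomorphic, and $|\chi|=|Q|/D$.
\end{proof}

\section{Main Theorem}\label{mainsec}

For a point $x\in\E$, let $\Rot(x)$ be the surface traced by the base points of $\beta(v)$, as $v$ ranges over the admissible unit vectors at $x$. It is invariant under the rotations about the fibre through $x$. We call $x$ its \emph{centre}.

\begin{theorem}\label{main}
Let $H\ge0$ and $H^2+\tau^2>0$. Each $\Rot(x)$ is an immersed surface with mean curvature $H$ and $Q=0$. It is a sphere if $4H^2+\kappa>0$.

Let $\psi:\Sigma\to\E$ be an admissible $H$-surface. For each $z\in\Sigma$, the surface $\Rot(\psi^*(z))$ passes through $\psi(z)$ with normal $N(z)$. If $Q\equiv0$, then $\psi^*$ is a constant $x$ and $\psi(\Sigma)\subset\Rot(x)$. Otherwise the following hold.
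\begin{enumerate}[(i)]
\item The dual $\psi^*$ is a conformal immersion, branched exactly at the zeros of $Q$, with metric $I^*=|Q|^2D^{-2}\,I$.
\item It has constant mean curvature $H$ with respect to $N^*$. Moreover $\nu^*=-\nu$ and $Q^*=Q$, and the dual of $\psi^*$ is $\psi$.
\item The surfaces $\psi$ and $\psi^*$ have the same stability form $\int(|\nabla f|^2-qf^2)\,dA$.
\end{enumerate}
\end{theorem}

\begin{proof}
The tangent vectors to the unit sphere at $x$ are the contact vectors $(0,P)$. By \eqref{star} their images satisfy $|X^*|=|\mu||P|/|D|$. By continuity this holds also where $s=0$. So $\Rot(x)$ is immersed, with normal $\beta(v)$. Write its shape operator as $-P^*=H^*X^*+\sigma^*\overline{X^*}$. Then \eqref{starback} becomes
\begin{equation}\label{compare}
DX=(k-\mu\overline{\sigma^*})X^*+\mu(H-H^*)\overline{X^*}.
\end{equation}
Here $X=0$ and $X^*$ is arbitrary. So $H^*=H$ and $\mu\overline{\sigma^*}=k$, which means $Q=0$. If $4H^2+\kappa>0$ all unit vectors are admissible, so $\Rot(x)$ is a sphere.

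Now let $\psi$ be an admissible $H$-surface. By \eqref{invol}, $N(z)=\beta(N^*(z))$, and $N^*(z)$ is a unit vector at $\psi^*(z)$. This is the assertion on tangency. By Proposition \ref{conf}, $I^*=|\chi|^2I$. This settles the case $Q\equiv0$. Since $Q$ is holomorphic, it also proves (i).

At a point where $Q\ne0$ and $s>0$, the map $\psi^*$ is an immersion with normal $N^*$. Equation \eqref{compare} holds for its shape operator, now with $X=X^*/\chi$. Comparing the coefficients of $\overline{X^*}$ and of $X^*$ gives
\[
H^*=H,\qquad \chi^*=\frac{k-\mu\overline{\sigma^*}}{D}=\frac1\chi .
\]
By \eqref{chi}, $Q^*=-D\chi^*(\chi X)^2=Q$. The rest of (ii) follows from the definition of $\beta$ and \eqref{invol}.

Finally, \eqref{jacobi} and \eqref{chi} give
\[
q=\frac{2D}{|\mu|^2}\Big(D(1+|\chi|^2)-2k\re\chi\Big).
\]
Replacing $\chi$ by $1/\chi$ we see that $|\chi|^2q^*=q$, that is, $q^*dA^*=q\,dA$. The Dirichlet integral is conformally invariant, so (iii) follows.
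\end{proof}

\begin{remark}
In a Berger sphere one may take $H=0$. So every oriented minimal surface there with $Q\not\equiv0$ has a branched minimal dual, as in the round sphere \cite{L}.

In $\mathrm{Nil}_3=\mathbb E(0,1)$ one computes
\[
-H^2\,\partial_H(\ell+\nu t)=1+\frac\nu H\arctan\frac\nu H .
\]
This is the function of F. Torralbo and F. Urbano \cite{TU2} that enters the solution of the isoperimetric problem by J. M. Espinar and P. Mira \cite{EM}.
\end{remark}

We turn to the middle surface in a product space. Let $h$ denote its height function and $I^0$ its metric, and let $II^0=-\ip{d\psi^0}{\overline\nabla N^0}$. A surface is \emph{locally strictly convex} if its shape operator has positive determinant.

\begin{theorem}\label{middle}
Let $\tau=0$ and $H>0$.
\begin{enumerate}[(i)]
\item Let $\psi$ be an $H$-surface with $D>0$. Then $\psi^0$ is an immersion exactly where $|Q|\neq D$. There it is locally strictly convex and has constant Gaussian curvature $4H^2+\kappa$. On all of $\Sigma$,
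\begin{equation}\label{forms}
II^0=\frac{D}{2H}(1-|\chi|^2)\,I,\qquad \Big(I^0+\frac{\kappa}{4H^2}\,dh^2\Big)^{2,0}=-\frac{Q}{4H^2}.
\end{equation}
\item Conversely, every immersed locally strictly convex surface of constant Gaussian curvature $4H^2+\kappa$ is the middle surface of an immersed $H$-surface with $|Q|<D$.
\end{enumerate}
\end{theorem}

The left side of the second formula in \eqref{forms} is the holomorphic differential of \cite{AEG1}.

\begin{proof}
In (ii), let $N^0$ be the normal for which the shape operator $S^0$ is positive definite. By the Gauss equation $\det S^0=4H^2+\kappa-\kappa\nu^2=4D$, so $D>0$. Define $N=\Phi_{-1/2}(N^0)$, and let $\psi$ be its base point.

In both parts we then have three maps $N$, $N^0$, $\Phi_1(N)$ from $\Sigma$ to $\U$. Their derivatives are contact vectors, by Lemma \ref{flow}. On the dense set $\{s>0\}$ their coordinates are $1$-forms
\[
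(a_-,b_-,n,p_-),\qquad (a_0,b_0,n,p_0),\qquad (a_+,b_+,n,p_+),
\]
related as in Lemma \ref{half}. Since $\tau=0$, the coordinates of any immersed surface satisfy
\begin{equation}\label{wedge}
n\wedge b+a\wedge p=-(\operatorname{tr}S)\,a\wedge b,\qquad n\wedge p=(\det S)\,a\wedge b .
\end{equation}
Lemma \ref{half} gives $p_-+2Hb_-=2\sqrt D\,b_0$, and hence
\begin{equation}\label{MA}
n\wedge b_-+a_-\wedge p_-+2H\,a_-\wedge b_-=\frac{4D\,a_0\wedge b_0-n\wedge p_0}{2\sqrt D}.
\end{equation}

(i) By Lemma \ref{half},
\begin{equation}\label{mean}
a_0=\frac{a_++a_-}2,\quad b_0=\frac{\sqrt D}{2H}(b_++b_-),\quad n=\frac DH(a_+-a_-),\quad p_0=\sqrt D\,(b_+-b_-).
\end{equation}
Here $a_-+ib_-=X$, and $a_++ib_+=\overline{\chi X}$ by Proposition \ref{conf}. So
\[
a_0\wedge b_0=\frac{\sqrt D}{4H}(1-|\chi|^2)\,a_-\wedge b_- .
\]
By continuity this gives the Jacobian of $\psi^0$ on all of $\Sigma$. It vanishes exactly where $|Q|=D$.

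The left side of \eqref{MA} is zero by \eqref{wedge}. So $\det S^0=4D>0$ wherever $\psi^0$ is an immersion, and its Gaussian curvature there is $4D+\kappa\nu^2=4H^2+\kappa$.

We have $II^0=-(na_0+p_0b_0)$ and $dh=sa_0$. So \eqref{mean} gives
\begin{equation}\label{rank}
II^0=\frac D{2H}\big(|X|^2-|\chi X|^2\big),\qquad I^0+\frac{\kappa\,dh^2}{4H^2}=\frac D{H^2}a_0^2+b_0^2=\frac{D}{4H^2}\big|X+\overline{\chi X}\big|^2 .
\end{equation}
Together with \eqref{chi} this proves \eqref{forms}.

(ii) By Lemma \ref{half} and $\det S^0=4D$,
\[
a_-\wedge b_-=\frac1{\sqrt D}\Big(2H+\frac{H^2}{2D}S^0_{11}+\frac12S^0_{22}\Big)\,a_0\wedge b_0 .
\]
So the Jacobian of $\psi$ is at least $2H/\sqrt D$ on a dense set, and hence everywhere. Thus $\psi$ is an immersion with normal $N$. The right side of \eqref{MA} is zero, so $H_\psi=H$ by \eqref{wedge}. As $II^0$ is positive definite, \eqref{forms} gives $|\chi|<1$.
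\end{proof}

For closed surfaces we obtain the following.

\begin{theorem}\label{closed}
Let $4H^2+\kappa>0$ and $H^2+\tau^2>0$. Let $A_0$ be the area of the sphere $\Rot(x)$, and let $\psi$ be a closed $H$-surface of genus $g$ in $\E$. Then
\[
\operatorname{Area}(\psi^*)=\int_\Sigma\frac{|Q|^2}{D^2}\,dA=\operatorname{Area}(\psi)+(g-1)A_0 .
\]
In particular, the dual of an $H$-torus is an unbranched $H$-torus with the same area, index and nullity. Moreover, a closed $H$-surface with $|Q|\le D$ is a rotational sphere, or a torus with $|Q|\equiv D$.
\end{theorem}

\begin{proof}
Let $c$ be the mean value of $|\mu|^2/D^2$ on $-1\le\nu\le1$. Then $|\mu|^2/D^2-c$ has a primitive that vanishes at $\nu=\pm1$. So it equals $(s^2f)'$ for a smooth function $f$. By \eqref{divs} and the Gauss--Bonnet theorem,
\[
\int_\Sigma(1-|\chi|^2)\,dA=\int_\Sigma\frac{|\mu|^2}{D^2}\,G\,dA=c\int_\Sigma G\,dA=4\pi c\,(1-g).
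\]
Applying this to $\Rot(x)$ gives $4\pi c=A_0$, which proves the formula.

If $g=1$, the formula shows that $Q\not\equiv0$. So $Q$ has no zeros, and Theorem \ref{main} gives the statement on tori. If $|Q|\le D$, the formula gives $g\le1$, with $|Q|\equiv D$ when $g=1$. When $g=0$ we have $Q\equiv0$, and the surface is some $\Rot(x)$, as in \cite{AR1}, \cite{AR2}.
\end{proof}

The equality $|Q|\equiv D$ does occur. On a vertical cylinder $\nabla\nu=0$, so $\sigma=-\mu$ and $\chi=1$. In the Berger spheres these cylinders are tori.

We finish with entire graphs in $\hr$, oriented by the upward normal. For such a graph, $D>0$ means $|\nabla u|<2H/\sqrt{1-4H^2}$ when $H<1/2$, and it always holds when $H=1/2$.

\begin{theorem}\label{entire}
Let $0<H\le1/2$, and let $\Sigma\subset\hr$ be an entire $H$-graph with $D>0$. Then either $\Sigma$ is invariant under the translations along a geodesic of $\hr$, or its middle surface is an immersed locally strictly convex surface of constant curvature $4H^2-1$.

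Conversely, every complete connected locally strictly convex surface of constant curvature $4H^2-1$ is, up to a reflection in a slice, the middle surface of such an entire graph.
\end{theorem}

\begin{proof}
Put $\alpha=\sqrt{1-4H^2}$, so that $4D=\nu^2-\alpha^2$. Then
\[
\frac{s^2D'}{D}=\frac{8H^2\nu}{\nu^2-\alpha^2}-2\nu,
\]
and \eqref{logD} becomes
\begin{equation}\label{sinh}
2K-\Delta\log D=\tfrac12(\nu^2+\alpha^2)(|\chi|^2-1).
\end{equation}

We choose a complete conformal metric $\hat I$ with curvature bounded below. If $H<1/2$, take $\hat I=I$. Its curvature is bounded, by the bound on $|\nabla u|$ and interior elliptic estimates. If $H=1/2$, take $\hat I=\nu^2I$. This metric is complete on every entire graph with $H=1/2$ (see \cite{FM2}, \cite{DH} and the survey \cite{FM3}). By \eqref{sinh} its curvature is $(|\chi|^2-1)/4\ge-1/4$.

In both cases Proposition \ref{ident} shows that the smooth function $f=|\chi|^2$ satisfies
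\begin{equation}\label{KO}
\hat\Delta\log f=w\,(f-1)\qquad\text{where } f>0,
\end{equation}
with a function $w$ that lies between two positive constants. In particular $\hat\Delta f\ge wf(f-1)$ there.

We claim that $f\le1$. Put $F=(1+f)^{-1/2}$, so that
\[
F^4\,\hat\Delta f=6|\hat\nabla F|^2-2F\hat\Delta F .
\]
The Omori--Yau principle \cite{Y} gives a sequence of points along which $F\to\inf F$, $|\hat\nabla F|\to0$ and $\liminf\hat\Delta F\ge0$. If $\sup f>1$, then along this sequence the left side is eventually at least $wf(f-1)/(1+f)^2$, which stays above a positive constant. The right side has nonpositive upper limit. This contradiction proves the claim.

By \eqref{KO} and the strong maximum principle, either $f<1$ everywhere or $f\equiv1$. In the first case Theorem \ref{middle} applies.

Suppose that $f\equiv1$. Near a point with $s>0$, \eqref{rank} shows that $d\psi^0$ has rank one and that $II^0=0$. So $\psi^0$ is locally a submersion onto an arc $\gamma$, which we parametrize by arc length. The map $N^0=\Phi_{1/2}(N)$ is an immersion into the unit normal bundle of $\gamma$. This bundle has dimension two, so the image is open in it. The equation $II^0=0$ says that $\overline\nabla_{\dot\gamma}\dot\gamma$ is orthogonal to all normals in this open set. Hence $\gamma$ is a geodesic.

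The translations along this geodesic preserve its unit normal bundle and commute with $\Phi_{-1/2}$. So their Killing field is tangent to $\Sigma$ on an open set. By analyticity it is tangent everywhere, and $\Sigma$ is invariant.

For the converse, let $\psi$ be the $H$-surface given by Theorem \ref{middle}(ii). It has $|\chi|<1$ and $0<D\le H^2$. By \eqref{mean},
\[
I^0\le\tfrac14\big|X+\overline{\chi X}\big|^2\le I,
\]
so $\psi$ is complete. After a reflection we may assume that $\nu>\alpha$. If $H<1/2$, the projection to $\mathbb H^2$ multiplies lengths by at least $\alpha>0$. So it is a covering map, and $\psi$ is an entire graph. If $H=1/2$, a complete $H$-surface transverse to the vertical direction is an entire graph by \cite{HRS}.
\end{proof}

\end{document}
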